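# The characteristic group of an LCP manifold: nilradicals and compact factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Barco and Moroianu showed that the characteristic group of a Lie LCP manifold $\Gamma\backslash G$ lies in the radical of $G$, and hence is simply connected. We show that it lies in the centre of the nilradical, and that this statement extends to all LCP manifolds. Simple connectivity does not extend. We answer Flamencourt's question by showing that the characteristic group is always simply connected in dimension at most 5, but not in any dimension $n\ge 6$, and we determine the groups that occur as counterexamples. We also give a cohomological criterion for simple connectivity, and show that every LCP structure deforms to one with simply connected characteristic group.

## 1. Introduction

An *LCP (locally conformally product) manifold* is a compact connected manifold $M=\Gamma\backslash X$, with universal cover $X$, together with a non-flat Riemannian metric $h$ on $X$ with reducible holonomy. The group $\Gamma=\pi_1(M)$ is required to act by similarities of $h$, not all of them isometries. A similarity $f$ has *ratio* $\lambda(f)>0$ if $f^*h=\lambda(f)^2h$, and is *strict* if $\lambda(f)\neq1$.

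Kourganoff [K, Theorem 1.5] proved that $(X,h)=\mathbb R^q\times N$, where $q\ge1$ and $N$ is irreducible, non-flat and incomplete. Let $U\cong\mathbb R^q$ be the group of translations of the first factor. Let $\bar P_0$ be the identity component of the closure of the image of $\Gamma$ in $\operatorname{Sim}(N)$. The *characteristic group* is
$$A=U\times\bar P_0 .$$
It is a connected abelian Lie group [K], so $A\cong\mathbb R^a\times\mathbb T^k$. We write $T\cong\mathbb T^k$ for its maximal compact subgroup, and use gothic letters for Lie algebras.

The manifold is *Lie LCP* if $X=G$ is a Lie group, $\Gamma\subset G$ acts by left translations, and $h=e^{2\varphi}g$ with $g$ left-invariant and $\varphi:G\to\mathbb R$ a homomorphism.

### Previously known results

* Flamencourt [F, Theorems 4.4 and 4.10] described the LCP manifolds for which $A$ is simply connected. He asked whether $A$ is always simply connected [F, Remark 5.8]; see also [dBM, Question 2.9].
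* For Lie LCP manifolds, del Barco and Moroianu [dBM, Theorem 5.1] showed that $A$ lies in the radical of $G$. They deduced that $A$ is simply connected and lies in $[G,G]$. They asked whether $A$ lies in the nilradical, and whether it is independent of $\Gamma$ once the flat factor is fixed.
* Flamencourt and Zeghib [FZ] proved that the Zariski closure of the image of $\Gamma$ in $\mathrm{GL}(\mathfrak a)$ is reductive, and determined which images occur. They also treated the case where a conformal change makes $N$ a symmetric space of non-compact type on which $\Gamma$ acts isometrically. There $\bar P_0$ is the unipotent radical of a parabolic subgroup.

To my knowledge, the three questions above have remained open. We answer all three.

### New results

**Theorem A.** *Let $M$ be any LCP manifold, and let $G$ be a closed subgroup of $\operatorname{Sim}(X,h)$ containing $\Gamma$ and $U$. Let $\mathfrak z$ be the centre of the nilradical of $\mathfrak g$. Then $\mathfrak a\subset\mathfrak z$. If $G$ is connected, then $\mathfrak a\subset[\mathfrak g,\mathfrak z]$.*

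*In particular, the characteristic group of a Lie LCP manifold $\Gamma\backslash G$ lies in the centre of the nilradical of $G$.*

In §3.2 we show that the bound $[\mathfrak g,\mathfrak z]$ can be attained, that $A$ can depend on the lattice, and that $A$ need not be normal in $G$.

Call a pair $(p,r)$ of monic polynomials in $\mathbb Z[x]$ *admissible* if:

1. $p(0)=\pm1$;
2. for some positive $\lambda\ne1$, every irreducible factor of $p$ has a root of modulus $\lambda$;
3. every irreducible factor of $r$ divides $p$.

**Theorem B.** *Let $k\geq1$. The group $\mathbb R^a\times\mathbb T^k$ is the characteristic group of an $n$-dimensional LCP manifold if and only if $n\ge a+k+2$ and there is an admissible pair with $\deg p=a$ and $\deg r=k$.*

**Corollary.** *The characteristic group is simply connected if $\dim M\le5$. In every dimension $n\ge6$ there is an LCP manifold with characteristic group $\mathbb R^2\times\mathbb T^2$. If $k\neq0$, then $2\le k\le n-4$, and $k=n-4$ occurs for every even $n\ge6$.*

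Indeed, conditions 1 and 2 exclude linear factors, so $k\neq 0$ forces $a,k\ge2$. For existence, take $p=x^2-3x+1$ and let $r$ be a power of $p$.

The next theorem shows that simple connectivity in the Lie case has a purely topological cause.

**Theorem C.** *Suppose $A$ is not simply connected, and let $\gamma\in\Gamma$ be a strict similarity. Then there is $\mu\in\mathbb C$, with $|\mu|=\lambda(\gamma)^m$ for some integer $m\ne0$, such that $\gamma^*-\mu$ is not invertible on $H^*(X;\mathbb C)$.*

*Consequently $A$ is simply connected for every LCP structure on $M$ in each of the following cases:*

* *$M$ is aspherical;*
* *$M$ is homotopy equivalent to $\Gamma'\backslash G/H$, where $G$ is a Lie group with finitely many components, $G/H$ is simply connected, and $\Gamma'\subset G$ acts freely and properly discontinuously on $G/H$.*

No invariance of the LCP structure is assumed here. Finally, the torus can always be removed by a deformation.

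**Theorem D.** *For every LCP manifold there is a smooth path of diffeomorphisms $\Psi_s$ of $X$, with $\Psi_0=\mathrm{id}$, such that each $h_s=\Psi_s^*h$ is an LCP metric for the same action of $\Gamma$, with the same ratios, and the characteristic group of $h_1$ is isomorphic to $A/T\cong\mathbb R^a$.*

So, despite Theorem B, Flamencourt's description covers the underlying smooth manifold of every LCP structure.

## 2. Preliminaries

The generators of $U$ are exactly the parallel vector fields on $X$. Hence $U$ is normal in the Lie group $\mathcal S=\operatorname{Sim}(X,h)$, and $\operatorname{Ad}f$ acts on $\mathfrak u$ as a linear similarity of ratio $\lambda(f)$.

We use the following known facts; see [K, Lemmas 4.1 and 4.18] and [F, §2 and §3.1].

> **(K)** $A$ is a closed connected abelian group of isometries of $X$, normalised by $\Gamma$. The group $\Gamma_0=\Gamma\cap A$ is a cocompact lattice in $A$, and $U\Gamma_0$ is dense in $A$.

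Let $\delta(x)$ be the distance from $x\in X$ to the boundary of the metric completion of $X$. Since $X$ is incomplete, $\delta$ is finite. It is positive and continuous, and
$$\delta\circ f=\lambda(f)\,\delta\qquad(f\in\mathcal S).\tag{1}$$

**Lemma 2.1.** *The group $\mathcal S$ acts properly on $X$, and $\Gamma$ is a cocompact lattice in every closed subgroup of $\mathcal S$ containing it.*

*Proof.* By (1), $\mathcal S$ preserves the length distance of the continuous metric $\delta^{-2}h$. The isometry group of a connected locally compact metric space acts properly (van Dantzig–van der Waerden).

The subgroup $\mathcal S$ is closed in this isometry group. Indeed, if $f_i\to f$ with $f_i\in\mathcal S$, then $\lambda(f_i)$ has a positive limit by (1). So $f$ scales $h$-distances by a constant, and is a similarity by the Myers–Steenrod theorem.

Finally, choose a compact set $K$ with $\Gamma K=X$ and a point $x_0\in X$. A closed subgroup $G\supset\Gamma$ is the product of $\Gamma$ and the compact set $\{f\in G:f(x_0)\in K\}$. ∎

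**Lemma 2.2.** *$A$ is the identity component of $\overline{U\Gamma}$. Moreover, let $A'\subset\mathcal S$ be a closed connected subgroup containing $U$ and normalised by $\Gamma$. If $\Gamma\cap A'$ is cocompact in $A'$ and $U(\Gamma\cap A')$ is dense in $A'$, then $A'=A$.*

*Proof.* The group $\Gamma A'$ is the product of $\Gamma$ and a compact set, so it is closed. By density it equals $\overline{U\Gamma}$. It is a countable union of cosets of $A'$, so its identity component is $A'$. By (K), the same argument applies to $A$. ∎

The set $\Lambda=\exp^{-1}(\Gamma_0)$ is a lattice in $\mathfrak a$, preserved by the adjoint action of $\Gamma$. A subspace is *rational* if it is spanned by lattice vectors. We will repeatedly use Kronecker's theorem: a subspace of a real vector space is dense modulo a lattice if and only if it lies in no proper rational subspace.

The subspace $\mathfrak t$ is spanned by $\ker\exp$, so it is rational and $\Gamma$-invariant. Also $T\subset\bar P_0$, so $\mathfrak t\cap\mathfrak u=0$.

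Parts (a) and (b) of the next lemma are known [F, FZ]. We include the short proofs.

**Lemma 2.3.**

(a) *No proper rational subspace of $\mathfrak a$ contains $\mathfrak u$.*

(b) *The $\Gamma$-modules $\Lambda\otimes\mathbb Q$ and $\mathfrak a$ are semisimple.*

(c) *Let $\gamma\in\Gamma$ be strict, and let $p$ and $r$ be its characteristic polynomials on $\mathfrak a/\mathfrak t$ and $\mathfrak t$. Then $(p,r)$ is admissible, with $\lambda=\lambda(\gamma)$. In particular, no eigenvalue of $\gamma$ on $\mathfrak a$ is a root of unity.*

*Proof.* Part (a) follows from (K).

(b) Let $\mathcal A$ be the $\mathbb Q$-span of the image of $\Gamma$ in $\operatorname{End}(\Lambda\otimes\mathbb Q)$. Its Jacobson radical $J$ is a nilpotent ideal. Since $\Gamma$ acts on $\mathfrak u$ by similarities, $\mathfrak u$ is a sum of irreducible real submodules $W$. For each of them $JW$ is a proper submodule, hence zero. The common kernel of $J$ is thus a rational subspace containing $\mathfrak u$, and (a) gives $J=0$. So $\mathcal A$ and $\mathcal A\otimes\mathbb R$ are semisimple algebras.

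(c) The element $\gamma$ preserves lattices in $\mathfrak t$ and $\mathfrak a/\mathfrak t$. So $p$ and $r$ are integral, with constant term $\pm1$.

Let $f$ be an irreducible factor of $pr$. Then $f(\gamma)\mathfrak a$ is a proper rational subspace, so it does not contain $\mathfrak u$. Hence $f(\gamma)$ is not invertible on $\mathfrak u$, and some root of $f$ is an eigenvalue of $\gamma|_{\mathfrak u}$. This root has modulus $\lambda(\gamma)$, so $f$ is not cyclotomic. It is also a root of $p$, because $\mathfrak u$ embeds in $\mathfrak a/\mathfrak t$. Thus $f$ divides $p$. ∎

## 3. The centre of the nilradical

### 3.1. Proof of Theorem A

By Lemmas 2.1 and 2.2, $\Gamma$ is a cocompact lattice in $G$ and $A\subset G$. We need a version of Furstenberg's argument for the Borel density theorem [Fu].

**Lemma 3.1.** *Let $W\subset\mathfrak g$ be an $\operatorname{Ad}\Gamma$-invariant subspace. If $Z\in\mathfrak g$ and $\operatorname{ad}Z$ has only real eigenvalues, then $[Z,W]\subset W$.*

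*Proof.* Put $d=\dim W$. The map
$$\beta:G/\Gamma\to\mathbb P\big(\textstyle\bigwedge^d\mathfrak g\big),\qquad g\Gamma\mapsto\bigwedge^d\operatorname{Ad}(g)W,$$
is continuous and $G$-equivariant.

For $0\neq w\in\bigwedge^d\mathfrak g$, the vector $\exp(tZ)w$ is a finite sum $\sum e^{ct}t^jw_{c,j}$ with real exponents $c$. Hence $[\exp(tZ)w]$ converges as $t\to+\infty$. The limit is necessarily fixed by the flow.

The compact space $G/\Gamma$ has a $G$-invariant probability measure of full support. By Poincaré recurrence, for a dense set of points $x$ there are $t_i\to+\infty$ with $\exp(t_iZ)x\to x$. For such $x$, the point $\beta(x)$ equals the limit of its own orbit, so it is fixed. By continuity $\beta(e\Gamma)$ is fixed, which is the claim. ∎

Let $\mathfrak n$ be the nilradical of $\mathfrak g$, and fix a strict $\gamma\in\Gamma$.

*Step 1: the elements of $\mathfrak a$ are ad-nilpotent on $\mathfrak g$.* The weights of the abelian algebra $\mathfrak a$ on $\mathfrak g_{\mathbb C}$ form a finite subset of $\mathfrak a_{\mathbb C}^*$, which $\gamma$ permutes. Some power $\gamma^m$ with $m\geq 1$ fixes each weight. By Lemma 2.3(c), $\gamma^m-1$ is invertible on $\mathfrak a$. So all the weights vanish.

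*Step 2: $\mathfrak a\subset\mathfrak n$.* The subspace $\mathfrak b=\sum_{g\in G}\operatorname{Ad}(g)\mathfrak a$ is an ideal of $\mathfrak g$. By Step 1 it is spanned by ad-nilpotent elements, so Lemma 3.1 gives $[\mathfrak b,\mathfrak a]\subset\mathfrak a$. By conjugation, each $\operatorname{Ad}(g)\mathfrak a$ is an abelian ideal of $\mathfrak b$. A finite sum of nilpotent ideals is nilpotent. Hence $\mathfrak b$ is nilpotent and $\mathfrak b\subset\mathfrak n$.

*Step 3: $[\mathfrak n,\mathfrak a]=0$.* Let $W\subset\mathfrak a$ be an irreducible $\Gamma$-submodule. The elements of $\mathfrak n$ are ad-nilpotent on $\mathfrak g$, so they preserve $W$ by Lemma 3.1. By Engel's theorem, $\{w\in W:[\mathfrak n,w]=0\}$ is non-zero. This subspace is $\Gamma$-invariant, so it equals $W$. By Lemma 2.3(b), $\mathfrak a$ is a sum of such $W$. Together with Step 2, this gives $\mathfrak a\subset\mathfrak z$.

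*Step 4.* If $G$ is connected, it acts trivially on $\mathfrak z/[\mathfrak g,\mathfrak z]$. Therefore $\mathfrak a=(\operatorname{Ad}\gamma-1)\mathfrak a\subset[\mathfrak g,\mathfrak z]$.

For a Lie LCP manifold $\Gamma\backslash G$, the left translations form a closed subgroup of $\mathcal S$. This subgroup contains $U$, because $G=U\rtimes H$ and $(u,x)\mapsto ux$ is the decomposition $\mathbb R^q\times N$ [dBM, Propositions 3.3 and 3.7]. The last assertion of the theorem follows. ∎

Lemma 3.1 also shows that $A$ is normal in $G$ when $G$ is connected and completely solvable.

### 3.2. Two Lie examples

In both examples $U$ lies in a normal vector subgroup that meets $\Gamma$ in a lattice. By Lemma 2.2 and Kronecker's theorem, $A$ is then the smallest rational subspace containing $U$.

**Example 3.2 ($A$ depends on the lattice).** Let $G=\mathbb R^4\rtimes\mathbb R$, where $t$ acts by $\operatorname{diag}(e^t,e^{-t},e^t,e^{-t})$. Put $h=e^{2t}g$, where $g$ is the left-invariant metric
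$$g=e^{-2t}(dx_1^2+dx_3^2)+e^{2t}(dx_2^2+dx_4^2)+dx_3\,dx_4+dt^2 .$$
With $\rho=e^t$,
$$h=dx_1^2+d\rho^2+\rho^4dx_2^2+\big(dx_3^2+\rho^2dx_3\,dx_4+\rho^4dx_4^2\big).$$
The field $\partial_{x_1}$ is parallel. The surface $x_1=x_3=x_4=0$ is totally geodesic with curvature $-2/\rho^2$, so $h$ is not flat. Thus every lattice in $G$ gives a Lie LCP manifold.

Since $t$ acts on $\mathfrak u$ with ratio $e^t$, we have $\mathfrak u\subset\langle e_1,e_3\rangle$. The field $\partial_{x_3}$ is not parallel, because its dual form $dx_3+\frac12\rho^2dx_4$ is not closed. Hence $U=\mathbb Re_1$.

Let $z\mapsto z'$ denote conjugation in $\mathbb Q(\sqrt2)$. For $c\in\mathbb R$ put
$$\Lambda_c=\{(z,\,z',\,w+cz,\,w'):z,w\in\mathbb Z[\sqrt2]\},\qquad\Gamma_c=\Lambda_c\rtimes\mathbb Z\log(3+2\sqrt2).$$
Each $\Gamma_c$ is a cocompact lattice. The linear forms that are rational on $\Lambda_c$ are
$$\mu x_1+\mu'x_2+\nu(x_3-cx_1)+\nu'x_4,\qquad\mu,\nu\in\mathbb Q(\sqrt2).$$
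Such a form vanishes on $U$ exactly when $\mu=c\nu$. So $A=\langle e_1,e_2\rangle$ for $c=0$, whereas $A=\mathbb R^4=\exp[\mathfrak g,\mathfrak z]$ for $c=\sqrt3$. Even $\dim A$ depends on the lattice, with $G$, $h$ and $U$ fixed.

**Example 3.3 ($A$ need not be normal).** We use a variant of a lattice of Starkov; see [G, Example 3.2]. Let
$$G=\mathrm{Sol}\times(\mathbb R^3\rtimes \mathrm{SU}(2))=\mathbb R^5\rtimes(\mathbb R\times \mathrm{SU}(2)).$$
Here $t\in\mathbb R$ acts by $\operatorname{diag}(e^t,e^{-t},1,1,1)$, and $\mathrm{SU}(2)$ rotates $\langle e_3,e_4,e_5\rangle$. Put
$$h=e^{2t}\big(e^{-2t}dx_1^2+e^{2t}dx_2^2+dt^2+g'\big),$$
with $g'$ left-invariant on $\mathbb R^3\rtimes\mathrm{SU}(2)$. As before, $h$ is non-flat and $U=\mathbb Re_1$.

The irreducible polynomial $f=x^4-x^3-x^2-x+1$ has roots $\lambda^{\pm1}$ and $e^{\pm i\vartheta}$, with $\lambda>1$. Let $\kappa\in \mathrm{SU}(2)$ rotate by $\vartheta$ about $e_5$, and put $\gamma=(\log\lambda,\kappa)$. On $\langle e_1,\dots,e_4\rangle$, the action of $\gamma$ is conjugate to the companion matrix of $f$, so it preserves a lattice $\Lambda'$. Then $\Gamma=(\Lambda'\oplus\mathbb Ze_5)\rtimes\langle\gamma\rangle$ is a cocompact lattice in $G$.

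Since $f$ is irreducible, $A=\langle e_1,\dots,e_4\rangle$. This group is not normal in $G$. Nor does it lie in $[R,R]=\langle e_1,e_2\rangle$, where $R=\mathbb R^5\rtimes\mathbb R$ is the radical.

**Remark.** In Example 3.3, $\kappa$ has infinite order. So $\Gamma\cap R$ is not a lattice in $R$, although $\mathrm{SU}(2)$ acts non-trivially on $R$. As explained in [G], such lattices contradict the statement about radicals in [R, Corollary 8.28]. That statement is used in [dBM, §5], and Proposition 5.5 there fails for this example. Our proof of Theorem A does not use it, so Theorem A also confirms the main theorem of [dBM] in this situation.

## 4. Characteristic groups with a compact factor

### 4.1. Necessity in Theorem B

Lemma 2.3(c) provides the admissible pair. It remains to prove $n\ge a+k+2$.

The action of $A$ on $X$ is proper and effective. Since $A$ is abelian, the principal isotropy group fixes a dense set, so it is trivial. Thus principal orbits have dimension $a+k$. By (1), $\delta$ is $A$-invariant and non-constant, so the action is not transitive. Orbits are closed and $X$ is connected, hence $n>a+k$.

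Suppose $n=a+k+1$. By the slice theorem, $X/A$ is a connected one-dimensional manifold, possibly with boundary, and its boundary points are the non-principal orbits. There are at most two of these. A strict $\gamma\in\Gamma$ permutes them, so $\gamma^2$ preserves each one. But by (1), $\gamma^2$ preserves no $A$-orbit. Hence all orbits are principal.

Thus $X\to X/A$ is a principal $A$-bundle over a one-dimensional manifold. Since $\pi_2(X/A)=0$, the group $\pi_1(A)$ injects into $\pi_1(X)=1$. This contradicts $k\ge1$.

### 4.2. A simply connected manifold with a twisted torus action

We use the construction of torus manifolds from labelled orbit spaces, due to Orlik and Raymond [OR]. For $k=2$ it is modelled on the universal covers of Inoue–Hirzebruch surfaces.

**Lemma 4.1.** *Let $k\ge2$, $B\in \mathrm{GL}_k(\mathbb Z)$ and $\mathbb T^k=\mathbb R^k/\mathbb Z^k$. There exist a simply connected $(k+2)$-manifold $Y$ with a smooth effective $\mathbb T^k$-action, a diffeomorphism $\phi$ of $Y$, and a smooth proper invariant function $\varrho:Y\to\mathbb R$ such that*
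$$\phi(t\cdot y)=(Bt)\cdot\phi(y),\qquad\varrho\circ\phi=\varrho+1 .$$

*Proof.* **Labels.** Call two vectors of $\mathbb Z^k$ *adjacent* if they are distinct members of a basis. Any two bases are related by elementary operations. Since $k\ge2$, each operation leaves some basis vector unchanged. Hence any two primitive vectors are joined by a chain of adjacent vectors.

Choose such a chain $v_0,\dots,v_m$ that begins with the standard basis vectors and ends with $v_m=Bv_0$. Extend it to all $i\in\mathbb Z$ by $v_{i+m}=Bv_i$.

**The space.** For $(\sigma,\tau)\in\mathbb R^2$ put $f_i^\pm=1+(\sigma-i)^2\mp\tau$, and let
$$Q=\{f_i^\pm\ge0\text{ for all }i\text{ and both signs}\}=\{|\tau|\le1+\operatorname{dist}(\sigma,\mathbb Z)^2\}.$$
This is a strip with corners. Its edges are $e_i^\pm=Q\cap\{f_i^\pm=0\}$. Only consecutive edges on the same side meet, and at their common point the differentials of their defining functions are independent. Give $e_i^\pm$ the label $v_i$. For an edge $e$, write $f_e$ for its defining function and $v_e$ for its label.

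Let $Y=(\mathbb T^k\times Q)/\!\sim$, where $(t,z)\sim(t',z)$ if $t-t'$ lies in the subtorus spanned by the labels of the edges through $z$.

**Charts.** Let $z\in Q$ lie on exactly $j\in\{0,1,2\}$ edges. Complete their defining functions to local coordinates $f_1,f_2$ on $\mathbb R^2$. Complete their labels, in the same order, to a basis of $\mathbb Z^k$. This basis gives coordinates $t_1,\dots,t_k\in S^1\subset\mathbb C$ on $\mathbb T^k$. Over a small neighbourhood of $z$, the map
$$\big(\sqrt{f_1}\,t_1,\dots,\sqrt{f_j}\,t_j;\ t_{j+1},\dots,t_k;\ f_{j+1},\dots,f_2\big)$$
identifies $Y$ with an open subset of $\mathbb C^j\times(S^1)^{k-j}\times\mathbb R^{2-j}$.

These charts are compatible. In any chart, the projection to $\mathbb R^2$ is smooth. Near the fibre over a point $z'$, so is each function
$$\chi(t)\prod_{e\ni z'}f_e^{\langle\chi,v_e\rangle/2},$$
where $\chi$ is a character of $\mathbb T^k$ with $\langle\chi,v_e\rangle\ge0$ for all edges $e\ni z'$. Near that fibre, each coordinate of any other chart is such a function multiplied by a smooth function of $(\sigma,\tau)$.

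So $Y$ is a smooth manifold with a smooth $\mathbb T^k$-action, which is free on $\mathbb T^k\times\operatorname{int}Q$. The map $\phi[t,\sigma,\tau]=[Bt,\sigma+m,\tau]$ takes charts to charts. Set $\varrho=\sigma/m$.

**Simple connectivity.** The complement of $\mathbb T^k\times\operatorname{int}Q$ is a locally finite union of closed submanifolds of codimension 2. Hence
$$\mathbb Z^k=\pi_1(\mathbb T^k\times\operatorname{int}Q)\to\pi_1(Y)$$
is onto. The loop $v_i$ contracts when pushed to the edge $e_i^+$. The $v_i$ generate $\mathbb Z^k$, so $\pi_1(Y)=1$. ∎

### 4.3. Sufficiency in Theorem B

Let $(p,r)$ be admissible, with associated number $\lambda$, and put $j=n-a-k-2\geq0$. Recall that $k\ge2$.

Let $C\in \mathrm{GL}_a(\mathbb Z)$ and $B\in \mathrm{GL}_k(\mathbb Z)$ be the block sums of the companion matrices of the irreducible factors of $p$ and of $r$, counted with multiplicity. Both are diagonalisable over $\mathbb C$.

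Write $\mathbb R^a=E\oplus E'$, where $E$ corresponds to the eigenvalues of $C$ of modulus $\lambda$ and $E'$ to the others. Write $x_E$ for the $E$-component of $x$. Give $E$ an inner product for which $C|_E$ is a similarity of ratio $\lambda$.

**Step 1: a generic intertwiner.** The subspace $E$ lies in no proper rational subspace of $\mathbb R^a$. Indeed, the smallest rational subspace containing $E$ is $C$-invariant. The quotient by it has no eigenvalue of modulus $\lambda$, so it is zero by admissibility. The same holds for the subspace $E_B\subset\mathbb R^k$ corresponding to the eigenvalues of $B$ of modulus $\lambda$.

Let $\mathcal H$ be the real vector space of linear maps $\ell:E\to\mathbb R^k$ with $\ell C=B\ell$. Every eigenvalue of $B$ is an eigenvalue of $C$, so the images of these maps span $E_B$.

For integral linear forms $(\mu,\nu)\ne(0,0)$ on $\mathbb R^a$ and $\mathbb R^k$, consider the set
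$$\{\ell\in\mathcal H:\ \mu|_E=\nu\circ\ell\}.$$
If $\nu=0$, it is empty, since $\mu|_E\ne0$. If $\nu\neq0$, it is empty or a proper affine subspace, since $\nu|_{E_B}\neq0$. Choose $\ell$ outside these countably many sets. By Kronecker's theorem,
$$\{(x,-\ell x):x\in E\}+\mathbb Z^{a+k}\quad\text{is dense in }\mathbb R^{a+k}.\tag{2}$$

**Step 2: the manifold.** Take $Y,\phi,\varrho$ from Lemma 4.1, and put
$$N=E'\times Y\times\mathbb R^j,\qquad X=E\times N=\mathbb R^a\times Y\times\mathbb R^j .$$
Then $X$ is simply connected, of dimension $n$. Let $\Gamma$ be generated by the translations by $\mathbb Z^j$ in the last factor and by the maps
$$\gamma(x,y,w)=(Cx,\phi(y),w),\qquad \theta_z(x,y,w)=(x+z,\,[\ell z_E]\cdot y,\,w)\quad(z\in\mathbb Z^a).$$
Here brackets denote the class in $\mathbb T^k$.

The diffeomorphism $(x,y,w)\mapsto(x,[-\ell x_E]\cdot y,w)$ commutes with $\gamma$ and with $\mathbb Z^j$. It conjugates $\theta_z$ to the translation $(x,y,w)\mapsto(x+z,y,w)$. Since $\varrho$ is proper and $\varrho\circ\phi=\varrho+1$, the group $\Gamma\cong(\mathbb Z^a\rtimes_C\mathbb Z)\times\mathbb Z^j$ acts freely, properly discontinuously and cocompactly. The quotient is
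$$M\cong\big((\mathbb T^a\times Y)/\langle(C,\phi)\rangle\big)\times\mathbb T^j .$$

**Step 3: the metric.** The abelian group $L=E'\times\mathbb T^k\times\mathbb R^j$ acts on $N$. It is normalised by the map $\gamma_N$ that $\gamma$ induces on $N$. Averaging a metric on $Y$ over $\mathbb T^k$ and taking a product gives an $L$-invariant metric on $N$.

On the open set $L\times\operatorname{int}Q\subset N$ there is also the $L$-invariant metric $d\tau^2+e^{2\tau}(d\sigma^2+g_L)$, where $g_L$ is an invariant flat metric on $L$. It has constant curvature $-1$. Patch the two metrics using a cut-off function on $\operatorname{int}Q$. This gives an $L$-invariant metric $g_0$ on $N$ with curvature $-1$ on a non-empty open subset of $\{1/4<\varrho<3/4\}$.

Let $b\geq0$ be a smooth function on $\mathbb R$, equal to $1$ on $[0,1]$ and supported in $(-1/4,5/4)$. The locally finite sum
$$g_N=\sum_{i\in\mathbb Z}\lambda^{-2i}(\gamma_N^i)^*\big(b(\varrho)\,g_0\big)$$
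is an $L$-invariant Riemannian metric with $\gamma_N^*g_N=\lambda^2g_N$. It equals $g_0$ on $\{1/4<\varrho<3/4\}$. So it has curvature $-1$ on an open set, and $N$ is irreducible and non-flat.

Give $X=E\times N$ the product metric $h$. Then $\gamma$ is a similarity of ratio $\lambda$, and the other generators of $\Gamma$ are isometries. Thus $M$ is an LCP manifold, with $U=E$.

**Step 4: the characteristic group.** The group $A'=\mathbb R^a\times\mathbb T^k$ acts effectively, properly and isometrically on $X$, so it is a closed subgroup of $\mathcal S$. It contains $U$ and is normalised by $\Gamma$. It also contains the cocompact subgroup
$$\Theta=\{\theta_z\}=\{(z,[\ell z_E]):z\in\mathbb Z^a\}\subset\Gamma .$$

The automorphism $(x,t)\mapsto(x,t-[\ell x_E])$ of $A'$ maps $\Theta$ to $\mathbb Z^a\times\{0\}$, and maps $U$ to $\{(x,[-\ell x]):x\in E\}$. By (2), $U\Theta$ is dense in $A'$. Lemma 2.2 now gives $A=\mathbb R^a\times\mathbb T^k$. This proves Theorem B. ∎

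For an explicit six-dimensional example, take $p=r=x^2-3x+1$, so that $B=C$, and take $\ell(x)=\sqrt2\,x$. The line $E$ has irrational slope in $\mathbb Q(\sqrt5)$, and $\sqrt2\notin\mathbb Q(\sqrt5)$, so (2) holds.

## 5. Proof of Theorem C

Suppose $T\neq1$. By Lemma 2.3(c), there is $0\neq\xi\in\mathfrak t_{\mathbb C}$ with $\operatorname{Ad}(\gamma)\xi=\alpha\xi$ and $|\alpha|=\lambda(\gamma)\neq1$. Assume, for a contradiction, that
$$\alpha^j\gamma^*-1\ \text{ is invertible on }H^*(X;\mathbb C)\text{ for every integer }j\neq0.\tag{3}$$

Regard $\xi$ as a complex vector field on $X$. Then $\iota_\xi\gamma^*=\alpha\,\gamma^*\iota_\xi$.

For a $T$-invariant submanifold $W\subset X$, let $\Omega(W)$ be the complex of $T$-invariant complex-valued forms. It computes $H^*(W;\mathbb C)$, since $T$ is compact and connected. Put
$$\mathcal C(W)=\Omega(W)[u,u^{-1}],\qquad\deg u=2,\qquad D=d+u\,\iota_\xi .$$
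Then $D^2=0$. The filtration of $\mathcal C(W)$ by the subcomplexes $u^j\Omega(W)[u]$ is finite in each degree. The formula $\Phi(u^j\omega)=\alpha^ju^j\gamma^*\omega$ defines a chain map of $\mathcal C=\mathcal C(X)$.

**Step 1: a consequence of (3).** Let $\mathcal K$ be the mapping cone of $\Phi-1$:
$$\mathcal K^i=\mathcal C^i\oplus\mathcal C^{i-1},\qquad\partial(c,c')=\big(Dc,\ (\Phi-1)c-Dc'\big).$$
There is an exact sequence
$$H^{i-1}(\mathcal C)\to H^i(\mathcal K)\to H^i(\mathcal C)\xrightarrow{\ \Phi-1\ }H^i(\mathcal C).\tag{4}$$

Let $\mathcal K_j$ be the subcomplex in which all exponents of $u$ are at least $j$. Up to a shift by $2j$, the quotient $\mathcal K_j/\mathcal K_{j+1}$ is the cone of $\alpha^j\gamma^*-1$ on $(\Omega(X),d)$. By (3), it is acyclic for $j\ne0$.

The filtration is finite in each degree, so $\mathcal K_1$ and $\mathcal K/\mathcal K_0$ are acyclic. Therefore $H^*(\mathcal K)\cong H^*(\mathcal K_0/\mathcal K_1)$. The complex $\mathcal K_0/\mathcal K_1$ vanishes in negative degrees, and the constants are cocycles of degree $0$. Hence
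$$H^0(\mathcal K)\neq0,\qquad H^{-2}(\mathcal K)=0.\tag{5}$$

**Step 2: localisation.** This is the standard argument of [BV, AB]. We repeat it because $X$ is not compact.

Let $T'\subset T$ be the closure of $\exp(\mathbb R\operatorname{Re}\xi+\mathbb R\operatorname{Im}\xi)$. It is a torus normalised by $\gamma$. The zero set $F$ of $\xi$ is the fixed set of $T'$. So $F$ is a closed submanifold, invariant under $T$ and $\gamma$, whose components may have different dimensions.

Let $W\subset X\setminus F$ be open and $T$-invariant. Extend $h$ complex bilinearly and put $\eta=h(\bar\xi,\cdot)/h(\bar\xi,\xi)\in\Omega^1(W)$. Then $D\eta=u+d\eta$ is invertible in $\mathcal C(W)$, and $1=D\big(\eta\,(D\eta)^{-1}\big)$. So $\mathcal C(W)$ is acyclic.

If $F$ were empty, $\mathcal C$ would be acyclic, contradicting (4) and (5). So $F\neq\emptyset$.

Let $O$ be a $T$-invariant tubular neighbourhood of $F$. By Mayer–Vietoris for $X=O\cup(X\setminus F)$, the restriction $\mathcal C\to\mathcal C(O)$ is a quasi-isomorphism. So is $\mathcal C(O)\to\mathcal C(F)$, because it is one on each graded piece of the filtration. On $F$ we have $D=d$. Restriction therefore gives a $\Phi$-equivariant isomorphism
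$$H^*(\mathcal C)\cong H^*(F;\mathbb C)[u,u^{-1}].\tag{6}$$

**Step 3: the contradiction.** Let $F_0$ be a component of $F$. The weights of $T'$ on the tangent space of $X$ at $x\in F_0$ form a finite set that does not depend on $x$. They span the dual of $\mathfrak t'$, because $T'$ acts effectively by isometries on the connected manifold $X$.

If $\gamma^mF_0=F_0$ for some $m\ne0$, then $\gamma^m$ permutes these weights, so $\gamma$ has finite order on $\mathfrak t'$. This is impossible, because $\xi\in\mathfrak t'_{\mathbb C}$ and $|\alpha|\neq1$. Hence the components $\gamma^iF_0$, $i\in\mathbb Z$, are distinct.

Define a locally constant function $f$ on $F$ by $f=\alpha^i$ on $\gamma^iF_0$ and $f=0$ elsewhere. Then $\gamma^*f=\alpha f$. By (6), $u^{-1}f$ gives a non-zero $\Phi$-invariant class in $H^{-2}(\mathcal C)$. By (4), $H^{-2}(\mathcal K)\ne0$, contradicting (5).

So (3) fails for some $j\neq0$, and $\mu=\alpha^{-j}$ has the required property.

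In each of the two cases listed in Theorem C, every $\gamma\in\Gamma$ acts on $H^*(X;\mathbb C)$ with finite order. In the first case $X$ is contractible. In the second, $H^*(X;\mathbb C)\cong H^*(G/H;\mathbb C)$ as $\pi_1(M)$-modules, and the identity component of $G$ acts trivially on cohomology. So $\gamma^*-\mu$ is invertible whenever $|\mu|\neq1$, which forces $T=1$. ∎

## 6. Proof of Theorem D

By Lemma 2.3(b), $\mathfrak t$ has a rational $\Gamma$-invariant complement $\mathfrak v$ in $\mathfrak a$. Put $V=\exp\mathfrak v$. Since $\ker\exp\subset\mathfrak t$, we have $A=V\times T$ and $V\cong\mathbb R^a$. The group $V$ is normalised by $\Gamma$, and $\Gamma\cap V=\exp(\Lambda\cap\mathfrak v)$ is cocompact in $V$.

Let $\ell:\mathfrak u=\mathbb R^q\to\mathfrak t$ be the restriction of the projection along $\mathfrak v$. It is $\Gamma$-equivariant. Since $T\subset\bar P_0$ acts on $N$, we can define
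$$\Psi_s(x,y)=\big(x,\ \exp(s\,\ell x)\cdot y\big),\qquad(x,y)\in\mathbb R^q\times N .$$

Let $f\in\Gamma A$, and write $f(x,y)=(Lx+b,f_N(y))$. Equivariance of $\ell$ gives $f_N\exp(s\ell x)f_N^{-1}=\exp(s\ell Lx)$. Hence
$$\Psi_s\,f\,\Psi_s^{-1}=\exp(s\,\ell b)\,f.\tag{7}$$
The right-hand side is a similarity of $h$ with ratio $\lambda(f)$. Therefore $f$ is a similarity of $h_s=\Psi_s^*h$ with the same ratio. Since $h_s$ is isometric to $h$, it is non-flat and reducible. So it is an LCP metric for $\Gamma$.

It also follows that $V$ acts by isometries of $h_1$. This action is proper, so $V$ is closed in $\operatorname{Sim}(X,h_1)$.

By (7) with $s=-1$, the translation group of the flat factor of $h_1$ is
$$U_1=\Psi_1^{-1}U\Psi_1=\{\exp(b-\ell b):b\in\mathfrak u\}\subset V .$$
If $\mathfrak u_1$ lay in a proper rational subspace $\mathfrak w$ of $\mathfrak v$, then $\mathfrak u$ would lie in $\mathfrak w\oplus\mathfrak t$, contradicting Lemma 2.3(a). So $U_1(\Gamma\cap V)$ is dense in $V$. By Lemma 2.2 applied to $h_1$, the characteristic group of $h_1$ is $V$. ∎
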